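\documentclass[a4paper,12pt]{amsart}

\usepackage[includeheadfoot]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GN}{\mathbb{G}(n,\PN)}
\newcommand{\Go}{\mathbb{G}^\circ}
\newcommand{\calf}{\mathcal{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}

\title[Prescribing Gauss maps in positive characteristic]
{On prescribing images, fibers, and field extensions of Gauss maps: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

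\subjclass[2020]{14N05}
\keywords{Gauss map, inseparable extension}

\begin{document}

\begin{abstract}
  A Gauss map records the tangent spaces of a projective variety.
  We give short proofs of the theorems of Furukawa and Ito that, in positive
  characteristic, one can prescribe
  (1) its image together with the family of its general fibers, and
  (2) the inseparable field extension which it induces, subject to a parity
  condition in characteristic $2$.
  The Leibniz rule takes the place of shrinking maps, and the prescribed fibers
  are put in position by explicit translations instead of general projections.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic $p>0$.
For a projective variety $X\subset\PN$ of dimension $n$, the embedded tangent
spaces at smooth points define the \emph{Gauss map}
$\gamma_X: X\dashrightarrow\GN$, $x\mapsto\TT_xX$.
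K.~Furukawa and A.~Ito \cite[Theorems~1.1--1.3]{FI} proved three existence
theorems for varieties with prescribed Gauss maps. We give simpler proofs of
all three, under the same hypotheses.

Varieties are integral. Fields other than algebraic closures are finitely
generated over $\kk$, and we write $\Omega_L=\Omega_{L/\kk}$.
The \emph{rank} of an extension $L/K$ is the rank of the canonical map
$\delta_{L/K}:\Omega_K\otimes_KL\to\Omega_L$.
We call $L/K$ \emph{inseparable} if it is not separably generated.

The first theorem concerns images. By work of A.~H.~Wallace
\cite[\S7]{Wallace} and of S.~L.~Kleiman and A.~Thorup \cite[I-3]{Kleiman},
each curve in the dual plane is the Gauss image of infinitely many plane curves.
H.~Kaji \cite[\S4]{Kaji} treated curves in $\mathbb{G}(1,\PN)$ and prescribed
the inseparable extension as well. His result is the case $n=1$ below.

\begin{thm}[{\cite[Theorem~1.1]{FI}}]\label{thm:image}
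  Let $Y\subset\GN$ be a projective variety with $1\leq\dim Y\leq n$, and let
  $L/K(Y)$ be an extension of rank zero with $\trdeg_\kk L=n$.
  Then $L$ is the function field of a projective variety $X\subset\PN$ whose
  Gauss map is the dominant rational map $X\dashrightarrow Y$ given by
  $K(Y)\subset L$.
  In particular, $\overline{\gamma_X(X)}=Y$ for infinitely many $X$.
\end{thm}

The second theorem allows positive rank and leaves the image free.
S.~Fukasawa and Kaji \cite{FK} had found, for each function field, projective
models with Gauss maps of all possible ranks. Here the extension itself is given.

\begin{thm}[{\cite[Theorem~1.2]{FI}}]\label{thm:field}
  Let $L/K$ be inseparable of rank $r$ with $K\neq\kk$, and suppose that $r$ is
  even if $p=2$. For every $N>n:=\trdeg_\kk L$, some non-degenerate projective
  variety $X\subset\PN$ has $K(X)=L$ and
  $\gamma_X^*K\bigl(\overline{\gamma_X(X)}\bigr)=K$.
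\end{thm}

The third theorem concerns fibers. Fukasawa \cite{Fuk1} realized an arbitrary
projective variety as the reduced general fiber of a Gauss map.
The following is a version for families.

\begin{thm}[{\cite[Theorem~1.3]{FI}}]\label{thm:fiber}
  Let $Y\subset\GN$ and $\calf\subset Y\times\PP^{N'}$ be projective varieties
  with $\dim Y\geq1$ and $\dim\calf=n$, and suppose that the projection
  $f:\calf\to Y$ is onto. Then $\gamma_X=f\circ h$ for some $n$-dimensional
  projective variety $X\subset\PN$ and some generically bijective rational map
  $h:X\dashrightarrow\calf$; thus $\overline{\gamma_X(X)}=Y$.

  When $N'\leq n$, one can also arrange that, for general $y\in Y$, the reduced
  fiber $\overline{\gamma_X^{-1}(y)}_{\mathrm{red}}\subset\PN$ is projectively
  equivalent to $F_y:=f^{-1}(y)_{\mathrm{red}}\subset\PP^{N'}$.
\end{thm}

The proofs in \cite{FI} rest on a characterization of graphs of Gauss maps,
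obtained from shrinking maps and a comparison of bundle homomorphisms on the
universal family \cite[\S2]{FI}. We replace that section by one application of
the Leibniz rule (Proposition~\ref{prop:leibniz}). In rank zero it shows that
\emph{any} $n$ generators of $L/K(Y)$ produce a suitable $X$, so that
Theorems~\ref{thm:image} and~\ref{thm:fiber} come down to choosing generators.
For Theorem~\ref{thm:image} we find them by adding a $p$-th power to one
function, which leaves its differential unchanged.
For Theorem~\ref{thm:fiber}, the original proof uses a Segre embedding, a general
projection, and a birationality lemma for such projections
\cite[Lemma~3.3]{FI}. We need none of these: it is enough to translate $F_y$ by
a vector whose entries are $p$-th roots of functions of $y$.
Birationality is then automatic.

Several ingredients come from earlier work. Equation \eqref{eq:contact} below
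is the local form of the criterion of Furukawa and Ito
\cite[Theorem~2.4 and Lemma~2.6]{FI}. We keep their Frobenius base change in
Theorem~\ref{thm:fiber}. For Theorem~\ref{thm:field} we keep their construction,
including the quadratic perturbation and the extra $p$-th power coordinates
\cite[Claim~3.5 and Remark~3.6]{FI}, and write it as a partial Legendre
transformation (cf.\ \cite[Appendix~4]{Arnold}); there the saving lies in the
supporting results. Computing Gauss maps from parametrizations is standard
(e.g., \cite[\S2]{FK}). Sweeping out $X$ by copies of the desired fiber goes back
to Fukasawa \cite{Fuk1}, who also realized rational maps of affine spaces with
zero differential as Gauss maps \cite{Fuk2}.

In \S\ref{sec:param} we construct varieties with given tangent spaces.
Theorems~\ref{thm:image} and~\ref{thm:field} are deduced in
\S\ref{sec:field}, and Theorem~\ref{thm:fiber} in \S\ref{sec:fiber}.
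No earlier result on Gauss maps is used.

\section{Parametrizations with given tangent spaces}\label{sec:param}

\subsection{Notation}

We use the primitive element theorem for finite separable extensions, and the
following facts on an extension $L/K$
\cite[I.4.8A, II.8.3A, II.8.6A]{Hartshorne}.
\begin{enumerate}
\item[(D1)] The space $\Omega_{L/K}$ is the cokernel of $\delta_{L/K}$.
  Its dimension is at least $\trdeg_KL$, with equality exactly when $L/K$ is
  separably generated. Equality always holds for $K=\kk$.
\item[(D2)] The differentials of $x_1,\dots,x_s\in L$ span $\Omega_{L/K}$
  exactly when $L$ is finite and separable over $K(x_1,\dots,x_s)$.
  (Apply (D1) to this last extension.)
\end{enumerate}

Let $[1:z_1:\dots:z_n:w_1:\dots:w_{N-n}]$ be affine coordinates on $\PN$.
A matrix $a=(a_{ij})_{0\leq i\leq n,\,1\leq j\leq N-n}$ over $\kk$ defines an
$n$-plane $\Lambda_a\subset\PN$ by
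\begin{equation}\label{eq:plane}
  w_j=a_{0j}+\sum_{i=1}^n a_{ij}z_i\qquad(1\leq j\leq N-n).
\end{equation}
These planes form a standard affine chart $\Go\subset\GN$ with coordinates
$a_{ij}$. Given a projective variety $Y\subset\GN$, we order the homogeneous
coordinates of $\PN$ so that $Y$ meets $\Go$, and we regard the $a_{ij}$ as
generators of $K(Y)$ over $\kk$.

\subsection{Construction by the Leibniz rule}

\begin{prop}\label{prop:leibniz}
  Let $K=K(Y)$, and let $L=K(z_1,\dots,z_n)$ be an extension such that
  $dz_1,\dots,dz_n$ is a basis of $\Omega_L$ and
  \begin{equation}\label{eq:contact}
    da_{0j}+\sum_{i=1}^n z_i\,da_{ij}=0\quad\text{in }\Omega_L
    \qquad(1\leq j\leq N-n).
  \end{equation}
  Define $w_j\in L$ by \eqref{eq:plane}, and let $X$ be the closure of the image
  of $[1:z:w]:\Spec L\to\PN$. Then $K(X)=L$, and $\gamma_X$ is the dominant
  rational map $X\dashrightarrow Y$ given by $K\subset L$.
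\end{prop}

\begin{proof}
  Differentiating \eqref{eq:plane} and using \eqref{eq:contact}, we get
  \begin{equation}\label{eq:slope}
    dw_j=\sum_{i=1}^n a_{ij}\,dz_i\quad\text{in }\Omega_L.
  \end{equation}
  The field $K(X)=\kk(z,w)\subset L$ is finite and separable over $\kk(z)$,
  because $L$ is. Hence $dw_j$ is a combination of the $dz_i$ with coefficients
  in $K(X)$. Comparing with \eqref{eq:slope} gives $a_{ij}\in K(X)$ for
  $i\geq1$, and then $a_{0j}\in K(X)$ by \eqref{eq:plane}. Thus $K(X)=K(z)=L$.

  For general $x\in X$, the $n$-plane $\Lambda_{a(x)}$ contains $x$ by
  \eqref{eq:plane}, and all tangent directions of $X$ at $x$ by
  \eqref{eq:slope}. As $\dim X=n$, it equals $\TT_xX$.
\end{proof}

\begin{cor}\label{cor:rankzero}
  If $L/K(Y)$ has rank zero and $\trdeg_\kk L=n$, then
  Proposition~\ref{prop:leibniz} applies to any $n$ generators $z_1,\dots,z_n$
  of $L$ over $K(Y)$.
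\end{cor}

\begin{proof}
  All $da_{ij}$ vanish in $\Omega_L$. So \eqref{eq:contact} holds, and the
  $dz_i$ span the $n$-dimensional space $\Omega_L$.
\end{proof}

\section{Generators of field extensions and Gauss maps}\label{sec:field}

We begin with a count of generators. Such counts go back to M.~F.~Becker and
S.~MacLane \cite{BM} for finite extensions; compare also \cite[Lemma~3.2]{FI}.

\begin{lem}\label{lem:gen}
  An inseparable extension $L/K$ is generated by $s=\dim_L\Omega_{L/K}$ elements.
\end{lem}

\begin{proof}
  Take a basis $dx_1,\dots,dx_s$ of $\Omega_{L/K}$. By (D2), $L$ is finite and
  separable over $K(x_1,\dots,x_s)$; let $v$ be a primitive element.
  Since $s>\trdeg_KL$, we may renumber so that $L$ is finite over
  $E=K(x_2,\dots,x_s)$. Put
  \[
    z=x_1+cv^p\qquad(c\in\kk).
  \]
  As $dz=dx_1$, the extension $L/E(z)$ is separable for every $c$, by (D2).
  Two distinct $E$-embeddings of $L$ into $\overline E$ differ on $x_1$ or on
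  $v^p$, so they agree on $z$ for at most one $c$. There are finitely many
  embeddings, so we can choose $c$ such that no two agree on $z$.
  Then $L=E(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
  Put $K=K(Y)$ and $m=\dim Y$. By (D1), $\dim_L\Omega_{L/K}=n>n-m$, so $L/K$ is
  inseparable. Lemma~\ref{lem:gen} gives $n$ generators, and
  Corollary~\ref{cor:rankzero} gives $X$.

  For the last assertion, take $L=K^{1/p^e}(T_1,\dots,T_{n-m})$ with $e\geq1$
  and indeterminates $T_i$. Different $e$ give different $X$, since the
  algebraic closure of $K$ in $L$ has degree $p^{em}$ over $K$.
\end{proof}

In rank $r$, the lemma supplies $n-r$ of the functions $z_i$.
The other $r$ will be partial derivatives of a single function $S$.

\begin{proof}[Proof of Theorem~\ref{thm:field}]
  Put $m=\trdeg_\kk K$. Choose a basis $da_1,\dots,da_m$ of $\Omega_K$ whose
  first $r$ members map to a basis of the image of $\delta_{L/K}$.
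  Let $a_0$ be a primitive element of $K/\kk(a_1,\dots,a_m)$, and set $a_i=0$
  for $m<i\leq n$. By Lemma~\ref{lem:gen} we can write
  $L=K(z_{r+1},\dots,z_n)$. Then
  \[
    da_1,\dots,da_r,\ dz_{r+1},\dots,dz_n
  \]
  span $\Omega_L$, and so form a basis. Let $\partial_1,\dots,\partial_n$ be the
  dual derivations of $L$. Those with $i>r$ vanish on $K$. Put
  \[
    S=a_0+\sum_{i>r}a_iz_i,\qquad H=(\partial_j\partial_iS)_{1\leq i,j\leq r}.
  \]

  We may assume that $H$ is invertible (an empty condition if $r=0$).
  Indeed, let $Q=a_1^2+\dots+a_r^2$ if $p\geq3$, and
  $Q=a_1a_2+a_3a_4+\dots+a_{r-1}a_r$ if $p=2$. The matrix
  $B=(\partial_j\partial_iQ)_{1\leq i,j\leq r}$ is invertible.
  For $c\in\kk$, the element $a_0+cQ$ is again primitive, and using it in place
  of $a_0$ changes $H$ to $H+cB$. This is singular for at most $r$ values of $c$.

  Now set $z_i=-\partial_iS$ for $1\leq i\leq r$. The matrix
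  $(\partial_jz_i)_{1\leq i,j\leq n}$ is block triangular with diagonal blocks
  $-H$ and $I_{n-r}$, so $dz_1,\dots,dz_n$ is a basis of $\Omega_L$.
  Since $\partial_iS=a_i$ for $i>r$, we have
  $dS=-\sum_{i=1}^r z_i\,da_i+\sum_{i>r}a_i\,dz_i$.
  Expanding the left side by the Leibniz rule yields
  \[
    da_0+\sum_{i=1}^n z_i\,da_i=0.
  \]

  Put $w_1=a_0+\sum_{i=1}^n a_iz_i$, so that $dw_1=\sum_{i=1}^n a_i\,dz_i$.
  A relation $w_1=c_0+\sum_{i=1}^n c_iz_i$ with $c_i\in\kk$ would force
  $a_i=c_i$ for all $i$, contrary to $K\neq\kk$. As $K^p$ has infinite dimension
  over $\kk$, we can therefore choose $w_2,\dots,w_{N-n}\in K^p$ so that
  $1,z_1,\dots,z_n,w_1,\dots,w_{N-n}$ are linearly independent over $\kk$.

  Let $(a_{ij})$ have first column $(a_0,\dots,a_n)$ and $j$-th column
  $(w_j,0,\dots,0)$ for $j\geq2$. Its entries generate $K$, so it is the generic
  point of a projective variety $Y\subset\GN$ with $K(Y)=K$.
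  Every column satisfies \eqref{eq:contact}. Hence
  Proposition~\ref{prop:leibniz} gives the required $X$, which is non-degenerate
  by the choice of the $w_j$.
\end{proof}

\section{Translations and fibers of Gauss maps}\label{sec:fiber}

To control the fibers, we apply Corollary~\ref{cor:rankzero} to generators
which are translates of the coordinates on $F_y$.

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
  \emph{Step 1.}
  Put $K=K(Y)$, and let $L$ be the compositum of $K^{1/p}$ and $K(\calf)$ in an
  algebraic closure of $K(\calf)$. Then $L/K(\calf)$ is finite and purely
  inseparable, and $L/K$ has rank zero because $K\subset L^p$.
  Take any $X$ as in Theorem~\ref{thm:image}. The inclusions
  $K\subset K(\calf)\subset L$ factor $\gamma_X$ as $f\circ h$.
  Being purely inseparable, $h$ restricts to a homeomorphism between dense open
  subsets $X^\circ\subset X$ and $\calf^\circ\subset\calf$.
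  This proves the first assertion.

  \medskip\noindent
  \emph{Step 2.}
  Suppose $N'\leq n$. Embed $\PP^{N'}$ linearly in $\PP^n$, and take an affine
  chart of $\PP^n$ meeting the image of $\calf$. Its coordinates give
  $u_1,\dots,u_n\in K(\calf)$ with $L=K^{1/p}(u_1,\dots,u_n)$.
  Thus $\Omega_L$ is spanned by the $du_i$ and the $dt$ with $t\in K^{1/p}$.
  Renumber so that $du_1,\dots,du_s$ is a basis of the span of all the $du_i$,
  and complete it to a basis of $\Omega_L$ by $dt_{s+1},\dots,dt_n$ with
  $t_i\in K^{1/p}$. Set $t_1=\dots=t_s=0$ and
  \[
    z_i=u_i+t_i\qquad(1\leq i\leq n).
  \]
  Then $dz_1,\dots,dz_n$ is a basis of $\Omega_L$, so $L/K(z)$ is separable.
  It is also purely inseparable, because $L=K^{1/p}(z)$. Hence $L=K(z)$.
  In Step~1 we now use the variety $X$ which Corollary~\ref{cor:rankzero}
  attaches to these generators.

  \medskip\noindent
  \emph{Step 3.}
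  Write $b_i=t_i^p\in K$. For general $y\in Y$, the formulas
  \[
    z_i=u_i+b_i(y)^{1/p},\qquad w_j=a_{0j}(y)+\sum_{i=1}^n a_{ij}(y)z_i
  \]
  define a linear isomorphism $\lambda_y:\PP^n\to\Lambda_{a(y)}\subset\PN$.
  Shrink $X^\circ$ and $\calf^\circ=h(X^\circ)$ so that $X^\circ$ is smooth and
  all the functions above are regular on it. If $x\in X^\circ$ and $h(x)=(y,u)$,
  then $x=\lambda_y(u)$ by the definition of $z$ and $w$. Therefore
  \[
    \gamma_X^{-1}(y)\cap X^\circ=\lambda_y(F_y\cap\calf^\circ)
  \]
  as sets. Since $y$ is general, every component of $\gamma_X^{-1}(y)$ and of
  $F_y$ has dimension $n-\dim Y$. The complements of $X^\circ$ and
  $\calf^\circ$ have dimension less than $n$, so by the theorem on fiber
  dimensions they contain no such component. Taking closures, we obtain
  $\overline{\gamma_X^{-1}(y)}_{\mathrm{red}}=\lambda_y(F_y)$.
\end{proof}

\begin{ex}
  Let $F\subset\PP^2$ be the curve given by an irreducible polynomial
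  $G(u_1,u_2)$ with $\partial G/\partial u_2\neq0$. Let $Y$ be the pencil of
  planes $w=y$ in $\PP^3$, and let $\calf=Y\times F$.
  In Step~2 we can take $z_1=u_1$ and $z_2=u_2+y^{1/p}$. Then $X$ is the surface
  \[
    G^{(p)}(z_1^p,\,z_2^p-w)=0,
  \]
  where $G^{(p)}$ is obtained by raising the coefficients of $G$ to the $p$-th
  power. The tangent plane at a general point is $w=\text{constant}$, and the
  plane $w=y$ touches $X$ along the translate of $F$ by $(0,y^{1/p})$.
\end{ex}

\end{document}
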